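\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper,margin=2.3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}

\title[Zero-range systems with arbitrary rates]{A Markov process for an infinite zero-range system with arbitrary jump rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider infinitely many particles on $\Z^d$, $d\ge1$. A site carrying $k$ particles emits one of them at rate $g(k)$, and the displacement has a fixed law of finite range. The function $g$ is arbitrary: it need not be monotone and may grow at any speed. For every initial configuration whose density along connected sets is bounded, we show that a restricted martingale problem has exactly one solution. This solution is a strong Markov process and the limit of the finite-volume dynamics. It conserves the density and has the usual invariant product measures. The existence and uniqueness theorem also covers systems of several reacting species, such as the Brusselator. For $d=1$ our class of initial configurations is the largest possible one, and uniqueness fails for the unrestricted problem.
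\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Lattice systems with an unbounded number of particles per site are basic models of transport, condensation and chemical kinetics. With finitely many particles they are Markov chains. With infinitely many, even the existence of the dynamics has so far required restrictions on the rates. The standard example is the zero-range process of Spitzer \cite{Spitzer}, given by the Kolmogorov operator
\begin{equation}\label{I1}
(LF)(\eta)=\sum_{x\in\Z^d}g(\eta(x))\sum_{z\in\Z^d}p(z)\left[F(\eta-\delta_x+\delta_{x+z})-F(\eta)\right].
\end{equation}
Here $\eta(x)\in\N_0$ is the number of particles at $x$, $p$ is a probability measure, and $g(0)=0$.

The classical constructions of Liggett \cite{Liggett73} and Andjel \cite{Andjel} assume that $g$ has bounded increments. Bal\'azs, Rassoul-Agha, Sepp\"al\"ainen and Sethuraman \cite{BRSS} treated nondecreasing $g$ of at most exponential growth, for $d=1$ and totally asymmetric nearest-neighbour jumps. The work closest to ours is that of Andjel, Armend\'ariz and Jara \cite{AAJ}. They also take $g$ nondecreasing and obtain the process as a monotone limit of finite systems. Very fast growth is allowed there if the dynamics and the initial law are translation invariant, or if $d=1$ and the jumps are to nearest neighbours. In more general situations the growth of $g$ is restricted. Thus the known constructions need either a Lipschitz bound or monotonicity, and to our knowledge it has remained open whether (\ref{I1}) defines a process for a general $g$. A similar difficulty arises for reaction-diffusion processes. The contraction estimates used for one species are not available for several species, e.g., for the Brusselator; see \cite[Chapter 9]{Chen}.

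We solve this problem for all $g$, all $d$ and all $p$ of finite range (Theorem \ref{main}). The theorem allows several species, which may react at arbitrary rates as long as new mass is created at a bounded rate.

The scheme of the proof resembles that in the work of Kozitsky and R\"ockner \cite{KR} on repulsive jumps in the continuum, from which we take the term \emph{restricted martingale problem}. Instead of looking for a contraction, they show that every solution of the evolution equation automatically obeys a Ruelle bound, by an estimate in which the interaction is discarded. Under this bound an iteration with gain $t^n/n!$ gives uniqueness. The process is then characterized by a restricted martingale problem and is built from approximating models.

In \cite{KR} the interaction can only slow the particles down, so discarding it leaves a free system. For (\ref{I1}) no free system is fast enough. We discard $g$ by making it \emph{infinite} above some level $K$ and constant below it. The resulting model has an explicit invariant measure, and each of its sites emits at least as many particles as the same site of the original model. From this we get a Ruelle-type bound, for every solution of the restricted problem, on the set of places where the system is ever crowded.

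Several known ideas enter. The stacks of instructions are due to Diaconis and Fulton \cite{DF}. Our comparison is a time-dependent form of the least action principle \cite{FLP,RS}; related monotonicity is known for queueing networks \cite{BF}. The comparison model is a relative of the long-range exclusion process \cite{Spitzer,Liggett80}. Tracing influence backwards in time goes back to Harris \cite{Harris}.

In Sect.~2 we introduce the configurations and the model, and Sect.~3 contains the result. The comparison model is built in Sect.~4. In Sect.~5 we derive the Ruelle-type bound and the uniqueness, and in Sect.~6 the existence. The Appendix gives two examples showing that the restrictions on initial configurations and on solutions cannot be dropped.

\section*{Notations and notions}

\begin{itemize}
\item $\|x\|$ is the maximum norm on $\Z^d$, and $B_n=\{x:\|x\|\le n\}$. For a finite set $A$, $|A|$ is its cardinality and $f(A)=\sum_{x\in A}f(x)$.
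\item $R\in\N$ is the range of the jumps, and $D=(2R+1)^d$. Sites $x,y$ are \emph{adjacent} if $0<\|x-y\|\le R$. Connectedness refers to this relation. By $\partial A$ we denote the set of sites outside $A$ adjacent to $A$, so that $|A\cup\partial A|\le D|A|$.
\item In a graph with degrees less than $\Delta$, a given vertex belongs to at most $\Delta^{2n}$ connected sets of size $n$. This follows by walking around a spanning tree.
\item There are $m\ge1$ species. The state of a site is $i\in E=\N_0^m$, with mass $|i|=i_1+\dots+i_m$. The configuration space is $\Gamma=E^{\Z^d}$ with the product topology, and $\eta(A)=\sum_{x\in A}|\eta(x)|$. A function on $\Gamma$ is \emph{local} if it depends on finitely many sites.
\item $\mathfrak D$ is the space of cadlag paths $t\mapsto\eta_t\in\Gamma$, $t\geq0$. Along such a path each coordinate changes finitely often in bounded time.
\end{itemize}

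\section{Preliminaries}

\subsection{Tempered configurations}

Set
\begin{equation}\label{norm}
\|\eta\|_*=\sup\left\{\frac{\eta(A)}{|A|}:\ A\ni0\text{ finite and connected}\right\},\qquad \Gamma_*=\{\eta:\|\eta\|_*<\infty\}.
\end{equation}
By joining $x$ to the origin one gets
\begin{equation}\label{shift}
\|\eta(x+\cdot)\|_*\le(1+\|x\|)\|\eta\|_*,
\end{equation}
so $\Gamma_*$ is translation invariant. It contains all bounded configurations. If the $|\eta(x)|$ are i.i.d.\ with a finite exponential moment, then $\eta\in\Gamma_*$ almost surely, by Chebyshev's inequality and the count of connected sets. By \cite{CGGK} a finite moment of some order greater than $d$ is already enough. For $d=1$, $\eta\in\Gamma_*$ means that $\sup_{n\geq1}\eta(B_n)/n<\infty$.

\subsection{The model}

Let $p$ be a probability measure on $B_R\setminus\{0\}$. A site $x$ in state $i$ emits a particle of species $\alpha$ at rate $g_x^\alpha(i)\in[0,\infty)$, where $g_x^\alpha(i)=0$ if $i_\alpha=0$. The particle is displaced according to $p$. Besides, the site passes to a state $j\neq i$ at rate $q_x(i,j)\in[0,\infty)$; we call this a reaction. For a bounded local $F$ we thus set
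\begin{align}\label{L}
(LF)(\eta)={}&\sum_{x,\alpha,z}g_x^\alpha(\eta(x))p(z)\left[F(\eta^{x,x+z,\alpha})-F(\eta)\right]\\
&+\sum_{x,j}q_x(\eta(x),j)\left[F(\eta^{x,j})-F(\eta)\right],\nonumber
\end{align}
where $\eta^{x,x+z,\alpha}$ and $\eta^{x,j}$ are the configurations after the jump and after the reaction. Write $g_x=\sum_\alpha g_x^\alpha$.

\begin{assumption}\label{ass}
There are a nondecreasing $G:\N_0\to[1,\infty)$ and a number $a\geq 0$ such that, for all $x$ and $i$,
\[
g_x(i)\le G(|i|),\qquad q_x(i,j)=0\ \text{ if }|j|>|i|+1,\qquad \sum_{j:\,|j|=|i|+1}q_x(i,j)\le a .
\]
\end{assumption}

If the jump rates do not depend on $x$, such a $G$ always exists. Hence (\ref{I1}) satisfies Assumption \ref{ass} for \emph{every} $g$. So does the Brusselator, with the reactions
\[
\varnothing\to X,\qquad X\to Y,\qquad 2X+Y\to3X,\qquad X\to\varnothing,
\]
mass-action kinetics and arbitrary jump rates.

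A probability measure on $\mathfrak D$ is a \emph{solution of the martingale problem starting from} $\eta$ if $\eta_0=\eta$ almost surely and $F(\eta_t)-\int_0^t(LF)(\eta_s)ds$ is a local martingale for each bounded local $F$. No moments are required.

\subsection{The stochastic equation}\label{SSeq}

Let $\Pi_x$ and $\Pi'_x$, $x\in\Z^d$, be independent Poisson measures on $\R_+^2\times\Z^d$ and $\R_+^2$, with intensities $dt\,du\,p(dz)$ and $dt\,du$. For each $x$ and $i$, cut $[0,g_x(i))$ into consecutive intervals of lengths $g^\alpha_x(i)$. Also lay out consecutive intervals of lengths $q_x(i,j)$, starting from $0$, in a fixed order which begins with the states of mass $|i|+1$. The intervals of these states then lie in $[0,a)$.

An adapted process with paths in $\mathfrak D$ \emph{solves the stochastic equation} if it changes exactly by the following rules. Let $i=\eta_{t-}(x)$.
\begin{itemize}
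\item At an atom $(t,u,z)$ of $\Pi_x$ with $u$ in the interval of $\alpha$, a particle of species $\alpha$ jumps from $x$ to $x+z$.
\item At an atom $(t,u)$ of $\Pi_x'$ with $u$ in the interval of $j$, the site $x$ passes to the state $j$.
\end{itemize}
The noise is understood to be Poisson with respect to the filtration. The law of such a process solves the martingale problem. The converse is also standard, cf.\ \cite{Kurtz}.

\begin{lemma}\label{repr}
Every solution of the martingale problem is the law of a solution of the stochastic equation.
\end{lemma}

\begin{proof}
Let $Z$ be finite, let $\sigma\ne\sigma'$ belong to $E^Z$, and let $F$ be the indicator of $\{\eta|_Z=\sigma'\}$. Integrate the indicator of $\{\eta_{t-}|_Z=\sigma\}$ against the local martingale of $F$. This shows that the transitions $\sigma\to\sigma'$ have intensity $\mathbf 1\{\eta_t|_Z=\sigma\}(LF)(\eta_t)$. Since $Z$ is arbitrary, almost surely each change of a coordinate comes from a single jump or a single reaction, and these have the intensities in (\ref{L}).

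Attach to each jump and each reaction a mark $u$, uniform in the corresponding interval. Then add those atoms of an independent copy of the noise that fall outside the intervals currently in use. The point measures obtained have no common jump times and have the required deterministic compensators. Hence they are independent Poisson measures.
\end{proof}

The $n$-th \emph{approximating model} is obtained by setting $g_x=0$ and $q_x=0$ for $x\notin B_n$. Its stochastic equation has a unique solution $\eta^n$ for every initial configuration. Indeed, up to time $T$ the mass in $B_n$ increases at most by the number of atoms of the $\Pi'_x$, $x\in B_n$, in $[0,T]\times[0,a)$, so there is no explosion.

\section{The Result}

\subsection{Formulating the result}

For a solution, let $J_x(T)$ be the number of jumps out of $x$ during $[0,T]$, and let $M_x(T)=\sup_{t\le T}|\eta_t(x)|$.

\begin{definition}\label{reg}
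A solution is \emph{regular} if, for each $T>0$, almost surely at least one of the following holds:
\begin{itemize}
\item[(R1)] for some $K$, the set $\{x:M_x(T)>K\}$ has no infinite connected component;
\item[(R2)] $J_x(T)=o(\|x\|)$ as $\|x\|\to\infty$.
\end{itemize}
The \emph{restricted martingale problem} is that of finding a regular solution.
\end{definition}

For instance, (R2) follows from $\sup_x\EE J_x(T)^{d+1}<\infty$. It also holds for the approximating models.

By a \emph{chain} in $[0,T]$ we mean a finite or infinite sequence of sites $x_0,x_1,\dots$, with consecutive sites adjacent, together with times $t_1,t_2,\ldots\in[0,T]$ such that a particle jumps out of $x_i$ at time $t_i$. The times are required to be either strictly increasing or strictly decreasing.

\begin{theorem}\label{main}
Under Assumption \ref{ass}, the following is true.
\begin{itemize}
\item[(a)] For each $\eta\in\Gamma_*$, the restricted martingale problem starting from $\eta$ has exactly one solution $P_\eta$.
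\item[(b)] $P_\eta$-almost surely, (R1) holds and $\sup_{t\le T}\|\eta_t\|_*<\infty$ for all $T$. The family $\{P_\eta:\eta\in\Gamma_*\}$ is strong Markov.
\item[(c)] Let $Z\subset\Z^d$ be finite and $T,\rho>0$. Consider two models with the same $p,a,G$, started from configurations with $\|\cdot\|_*\le\rho$. If their rates and their initial configurations coincide on $B_n$, then the two laws of $(\eta_t|_Z)_{t\le T}$ differ in total variation by at most $Ce^{-cn}$. The constants $C,c>0$ depend only on $Z,T,\rho,p,a,G$.
\item[(d)] $P_\eta$-almost surely, there is no infinite chain in any $[0,T]$. In particular, no particle reaches infinity or arrives from it.
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor}
Consider the zero-range process (\ref{I1}), with any $g$ and with $p$ of finite range.
\begin{itemize}
\item[(i)] If the initial law is translation invariant and carried by $\Gamma_*$, then $\EE\eta_t(0)=\EE\eta_0(0)$ for all $t$.
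\item[(ii)] Let $g(k)>0$ for $k\ge1$, and let $\varphi>0$ be smaller than the radius of convergence of $\sum_k\varphi^k/(g(1)\cdots g(k))$. Then the product measure $\nu_\varphi$ with marginals proportional to the terms of this series is invariant.
\item[(iii)] Let $g$ be nondecreasing, and define the process from an arbitrary $\eta_0\in\Gamma$ as the increasing limit of the systems started from $\eta_0\mathbf 1_{B_n}$, as in \cite{AAJ}. Then $\EE\eta_t(0)=\EE\eta_0(0)$ for every translation invariant initial law.
\end{itemize}
\end{corollary}

\subsection{Strategy of the proof and some comments}

We first show that the numbers $J_x(t)$ of any regular solution are bounded by those of a comparison model (Lemma \ref{dom}). This model depends on the jump rates only through one value $G(K)$. It has a stationary product measure, so a short-time percolation estimate for it can be repeated with the same constants for as long as we wish. This leads to Lemma \ref{key}, which plays the role of the sub-Poissonian bound of \cite{KR}: along any large connected set of blocks, most blocks are never crowded. In such blocks the rates are bounded, and an influence can cross $n$ of them by time $T$ only with probability of order $(CT)^n/n!$. Both uniqueness and existence follow from this.

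The Appendix shows that, for $d=1$, $\Gamma_*$ is exactly the set of configurations from which a solution exists for all $g$ and $p$. It also shows that non-regular solutions may exist, even from the empty configuration. For $d\ge2$ we do not claim that $\Gamma_*$ is maximal. Jump laws of infinite range, species-dependent jump laws and unbounded creation rates are not covered.

\section{The Comparison Model}

In this section we fix $T>0$, $K\in\N$ and a solution of the stochastic equation with a deterministic initial configuration $\eta_0$. We set $r=G(K)$.

\subsection{Stacks}

Let $\xi_x(k)$ be the displacement of the $k$-th particle that leaves $x$ during $[0,T]$. For $k>J_x(T)$, continue this list by independent random variables with law $p$. The sequence $\xi_x$ is the \emph{stack} at $x$. Define also
\[
N_x(t)=\Pi_x([0,t]\times[0,r)\times\Z^d),\quad t\le T,\qquad I(x)=\Pi'_x([0,T]\times[0,a)).
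\]
The jump times of $N_x$ are called \emph{rings}. By Assumption \ref{ass},
\begin{equation}\label{ring}
\text{every jump out of a site of mass at most $K$ occurs at a ring of that site.}
\end{equation}

\begin{lemma}\label{indep}
All the $\xi_x(k)$, $N_x$ and $I(x)$ are independent, and each $\xi_x(k)$ has law $p$.
\end{lemma}

\begin{proof}
Take positive functions $f_{x,k}$ with $p$-mean one, measurable functions $\theta_x:[0,T]\to(-1,0]$ and numbers $\theta'_x\in(-1,0]$. Assume that $f_{x,k}\equiv1$, $\theta_x\equiv0$ and $\theta_x'=0$ with finitely many exceptions. Let $\mathcal Z_t$ be the product over $x$ of
\[
\prod_{k\le J_x(t)}f_{x,k}(\xi_x(k))\cdot e^{-r\int_0^t\theta_x(s)ds}\prod_{\text{rings }s\le t}(1+\theta_x(s))\cdot e^{-a\theta'_xt}(1+\theta'_x)^{\Pi'_x([0,t]\times[0,a))}.
\]
At an atom $(t,u,z)$ of $\Pi_x$, this process is multiplied by $1+\theta_x(t)$ if $u<r$, and also by $f_{x,J_x(t-)+1}(z)$ if $u<g_x(\eta_{t-}(x))$. Averaging over $z$ removes the latter factor. Hence $\mathcal Z$ is a local martingale. It is bounded, so $\EE\mathcal Z_T=1$. The appended entries of the stacks do not change this expectation. Thus the joint generating functional factorizes as claimed.
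\end{proof}

For $w:\Z^d\to\N_0$, let $(\mathsf Aw)(x)$ be the number of pairs $(y,k)$ with $k\le w(y)$ and $y+\xi_y(k)=x$. This number is nondecreasing in $w$ and depends only on the values of $w$ at the sites adjacent to $x$. With $\zeta(x)=|\eta_0(x)|+I(x)$ we have
\begin{equation}\label{bal}
|\eta_t(x)|\le\zeta(x)+(\mathsf AJ(t))(x)-J_x(t),\qquad t\le T.
\end{equation}

To \emph{topple} $x$ means to read the first unread entry $z$ of its stack and to move one unit of mass from $x$ to $x+z$. In the procedures below, the next site to be toppled is determined by the entries already read and by data independent of the stacks. Therefore, at the end of each procedure, the unread entries are again i.i.d.\ with law $p$, and independent of those data and of the entries read.

\subsection{The evolution of holes}

Let $Q$ be a cube of side $S>2R+1$, viewed in this subsection as a torus. Let $h:Q\to\N_0$ be a configuration of \emph{holes}. At each ring of a site $x\in Q$ we add a hole at $x$ and topple $x$. The released particle moves on instantly, by toppling each site without holes at which it arrives. It stops at the first site that has a hole, and that hole is removed. This takes finitely many steps, since the walk on the torus would return to $x$.

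Let $h_t$ be the resulting Markov chain, and let $v_t(x)$ be the number of topplings at $x$ up to time $t$. Then
\begin{equation}\label{holes}
h_t(x)=h_0(x)+v_t(x)-(\text{number of arrivals at $x$ up to time $t$}).
\end{equation}

\begin{lemma}\label{stat}
For each $\lambda\in(0,1)$, the product of the geometric laws $(1-\lambda)\lambda^n$, $n\in\N_0$, is invariant for $h_t$.
\end{lemma}

\begin{proof}
For $\hat h\not\equiv0$, let $\pi_{\hat h}$ be the transition matrix of the $p$-walk on the torus watched on the support of $\hat h$. The uniform measure is invariant for the walk, so $\pi_{\hat h}$ is doubly stochastic. The transition $\hat h-\delta_x\to\hat h-\delta_y$ has rate $r\pi_{\hat h}(x,y)$. Hence, counting the trivial transitions too, the total rate into a configuration $h$ is
\[
r\sum_{y\in Q}\sum_x\pi_{h+\delta_y}(x,y)=r|Q|,
\]
which is also the total rate out of $h$. The product measure gives equal weights to configurations with equally many holes, and the claim follows.
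\end{proof}

From now on $\varepsilon_0=1/(4D^2)$ and $\lambda=1-\varepsilon_0/6$. The $h_0(x)$, $x\in\Z^d$, are i.i.d.\ with this geometric law and independent of everything else.

\subsection{The barrier}\label{SSbar}

Fix $\kappa>0$ and assume that $S\ge1/\kappa$. We topple the sites of $Q$ in three consecutive stages. In the first two stages, mass that leaves $Q$ is lost, and among the eligible sites we always topple the lexicographically first one. Both stages terminate almost surely, because every surplus particle performs a $p$-walk, which eventually leaves $Q$.

\emph{Stage I.} Let $\beta(x)=\lceil D\kappa S\rceil$ if $x\in Q$ is adjacent to the complement of $Q$, and $\beta(x)=0$ otherwise. Start from the masses $\beta$ and topple sites of mass greater than $1$. Let $w^{\rm I}$ count the topplings. A toppled site ends with mass $1$, so
\begin{equation}\label{stI}
|\{x:w^{\rm I}(x)>0\}|\le\beta(Q)\le C_0\kappa S^d,\qquad C_0=4dRD.
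\end{equation}

\emph{Stage II.} Start from the masses $\zeta+1$ and topple sites $x$ of mass greater than $K-h_0(x)$. Masses may become negative. Let $w^{\rm II}$ count the topplings. A toppled site $x$ ends with mass exactly $K-h_0(x)$.

\emph{Stage III.} Run the evolution of holes from $h_0|_Q$ over $[0,T]$.

Set $w_t=w^{\rm I}+w^{\rm II}+v_t$ on $Q$, and $w_t=0$ elsewhere. The arrivals in (\ref{holes}) include all those that do not wrap around the torus. Adding up the three stages, we thus obtain
\begin{equation}\label{super}
\beta+\zeta+\mathsf Aw_t-w_t\le K-h_t\le K\quad\text{on }Q,\qquad t\le T.
\end{equation}
Moreover, $w_t(x)$ strictly increases at every ring of $x\in Q$.

\begin{lemma}\label{dom}
Let $U\subset Q$ be a possibly random set that satisfies one of the following:
\begin{itemize}
\item[(1)] $\partial U\subset Q$, and $M_y(T)\le K$ for all $y\in\partial U$;
\item[(2)] $U=Q$, and $J_y(T)\le\kappa S$ for all $y\in\partial Q$.
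\end{itemize}
Then $J_x(T)\le w_T(x)$ and $M_x(T)\le K+w_T(x)$ for all $x\in U$.
\end{lemma}

\begin{proof}
In case (1), by (\ref{ring}) we have $J_y(t)\le N_y(t)\le w_t(y)$ for $y\in\partial U$. In case (2), at most $\beta(x)$ particles arrive at $x\in U$ from outside $Q$. In both cases, as long as $J(t)\le w_t$ on $U$, we get from (\ref{bal}) and (\ref{super}) that
\begin{equation}\label{dom1}
|\eta_t(x)|\le\zeta(x)+\beta(x)+(\mathsf Aw_t)(x)-J_x(t)\le K+w_t(x)-J_x(t),\qquad x\in U.
\end{equation}
Suppose that the inequality $J\le w$ on $U$ fails somewhere in $[0,T]$. Since $U$ is finite, there is a first time $t$ of failure, say at $x$. Then a particle leaves $x$ at time $t$, and $J_x(t-)=w_{t-}(x)=w_t(x)$. By (\ref{dom1}) we have $|\eta_{t-}(x)|\le K$. So $t$ is a ring of $x$ by (\ref{ring}), which gives $w_t(x)>w_{t-}(x)$, a contradiction. The bound for $M_x(T)$ now follows from (\ref{dom1}).
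\end{proof}

\section{The Uniqueness}

\subsection{The Ruelle-type bound}

For an integer $\ell\ge R$, the cubes $\ell y+[0,\ell)^d$, $y\in\Z^d$, are called \emph{blocks}, and $\ell y$ is the \emph{corner} of its block. Two distinct blocks \emph{touch} if their corners are at distance $\ell$. Adjacent sites lie in equal or touching blocks. A finite set of blocks is \emph{rooted} if it is connected in this sense and contains the block of the origin. There are at most $9^{dk}$ rooted sets of $k$ blocks.

Given $T$ and $\Lambda$, a block is \emph{bad} if it contains a site with $M_x(T)+J_x(T)>\Lambda$, and \emph{good} otherwise. Let $\mathcal B_k$ be the event that some rooted set of $k$ blocks contains at least $k/4$ bad ones. Let $\Omega_K$ be the event that (R2) holds or (R1) holds with the given $K$. For a regular solution, $\PP(\Omega_K)\to1$ as $K\to\infty$.

\begin{lemma}\label{key}
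Let $T,\rho>0$. There is $K_0=K_0(T,\rho,p,a)$ with the following property. For every $K\ge K_0$ there are $\ell$ and $\Lambda$, depending only on $K,T,\rho,p,a,G$, such that each solution with $\|\eta_0\|_*\le\rho$ satisfies
\[
\PP(\Omega_K\cap\mathcal B_k)\le2^{-k},\qquad k\in\N.
\]
\end{lemma}

We postpone the proof and first draw the consequence that we need. Consider two models with the same $p,a,G$. Let $\eta$ and $\eta'$ solve their stochastic equations with the same noise and filtration, and let $\|\eta_0\|_*,\|\eta'_0\|_*\le\rho$. Primes will mark the events defined by $\eta'$. Let $\mathcal C_n$ be the event that there is a chain in $[0,T]$ from $x_0=0$ to a site outside $B_n$, where each jump of the chain may belong to either process.

\begin{lemma}\label{chain}
For $K\ge K_0$ there are $C,c>0$, depending only on $K,T,\rho,p,a,G$, such that
\[
\PP(\Omega_K\cap\Omega'_K\cap\mathcal C_n)\le Ce^{-cn}.
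\]
If the rates and the initial configurations coincide on $B_n$, then outside $\mathcal C_n$ we have $\eta_t(0)=\eta'_t(0)$ for all $t\le T$.
\end{lemma}

\begin{proof}
Take $\ell,\Lambda$ from Lemma \ref{key} and set $k=\lfloor n/\ell\rfloor$. We may assume that $k\ge2$. On $\mathcal C_n$, erase the loops in the sequence of blocks visited by the chain. This gives a self-avoiding path of touching blocks $b_1\ni0,b_2,\dots,b_k$, together with jumps out of sites of $b_2,\dots,b_k$ at strictly monotone times.

Outside $\mathcal B_k\cup\mathcal B'_k$, more than $k/2$ of these blocks are good for both processes. So at least $k'=\lfloor k/2\rfloor$ of the jumps come from such blocks, and hence from atoms with $u<G(\Lambda)$. In each block these atoms form a Poisson process of rate $\ell^dG(\Lambda)$, independently for different blocks. Summing over the two directions of time, the paths and the choices of $k'$ blocks, we get
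\[
\PP(\Omega_K\cap\Omega'_K\cap\mathcal C_n)\le2\cdot2^{-k}+2\cdot3^{dk}\,2^k\,\frac{(\ell^dG(\Lambda)T)^{k'}}{k'!}.
\]
This proves the first claim.

For the second claim, let $\sigma(x)$ be the first time at which the processes differ at $x$. Let $x\in B_n$ and $\sigma(x)\le T$. While the processes agree at $x$, they respond identically to $\Pi_x$ and $\Pi'_x$. Hence at time $\sigma(x)$ they respond differently to an atom of $\Pi_y$, for some $y$ adjacent to $x$. So in one of them a particle leaves $y$ at time $\sigma(x)$, and either $y\notin B_n$ or $\sigma(y)<\sigma(x)$. If $\sigma(0)\le T$, we iterate this from $x=0$. The sites obtained are distinct, so we get a chain that leaves $B_n$.
\end{proof}

\subsection{Proof of Lemma \ref{key}}

Fix a rooted set $\mathcal A$ of $k$ blocks. Let $Z$ be the union of its blocks and $Z^+$ the set of sites within distance $R\ell$ of $Z$. Then $|Z|=k\ell^d$ and $|Z^+|\le Dk\ell^d$. Put $\varepsilon=9^{-d}/2$. It is enough to prove that
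\begin{equation}\label{goal}
\PP\left(\Omega_K\cap\{\mathcal A\text{ contains at least $k/4$ bad blocks}\}\right)\le\varepsilon^k.
\end{equation}
The parameters will be chosen in the order $K$, $\ell$, $H$, $\Lambda$, independently of $\mathcal A$. We first estimate the barrier of Subsect.~\ref{SSbar} in an arbitrary cube $Q\supset Z^+$.

Cut $[0,T]$ into $n_0=\lceil2DrT\rceil$ intervals of equal length $\delta$, so that $r\delta\le1/(2D)$. Call Stage II \emph{step} $0$, and call the part of Stage III in the $j$-th interval \emph{step} $j$. In step $j$, let $\tau_j(x)$ be the number of topplings at $x$, $N^j(x)$ the number of rings, and $h^j(x)$ the number of holes at the beginning. Here $N^0=0$ and $h^0=h_0$. By Lemma \ref{stat}, the $h^j(x)$ are i.i.d.\ geometric for each $j$. They are independent of $N^j$ and of the entries still unread at the beginning of the step. Finally, set
\[
\theta_0=\frac1{16D},\qquad\theta_j=\frac{\theta_0}{n_0}\quad(1\le j\le n_0),\qquad\varepsilon_1=\frac{\varepsilon}{2(n_0+1)}.
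\]

\subsubsection{Large active clusters}

A site is \emph{active} in step $j$ if $\tau_j(x)>N^j(x)$. Let $W_j$ be the union of those components of the active set that meet $Z$ and have at least $\ell$ sites. For $j\ge1$, adjacency is taken on the torus. Then $W_j$ belongs to the family $\mathcal W$ of all sets whose components meet $Z$ and have at least $\ell$ sites. Assigning to each component one of its sites in $Z$, we find
\begin{equation}\label{ent}
\sum_{W\in\mathcal W}(2\varepsilon_0)^{|W|}\le\Big(1+\sum_{n\ge\ell}D^{2n}(2\varepsilon_0)^n\Big)^{|Z|}\le\exp\big(k\ell^d2^{1-\ell}\big)\le e^k
\end{equation}
for $\ell$ large enough. We claim that, for a suitable $K_0$ and all $K\ge K_0$,
\begin{equation}\label{pw}
\PP(W_j=W)\le\varepsilon_0^{|W|}\qquad\text{whenever }W\in\mathcal W,\ |W|\ge\theta_jk\ell.
\end{equation}

Let first $j\ge1$ and $W_j=W$. An active site $x$ has no hole at some moment of the step, and afterwards it gains holes only at its rings. So it ends the step with at most $N^j(x)$ holes. The sites of $\partial W$ are not active, so at most $N^j(\partial W)$ particles enter $W$ from outside. By (\ref{holes}) this yields
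\[
h^j(W)\le N^j(W\cup\partial W).
\]
By Chebyshev's inequality, the probability of this event is at most
\[
\EE e^{N^j(W\cup\partial W)}\,\EE e^{-h^j(W)}\le\Big(e^{Dr\delta(e-1)}\frac{1-\lambda}{1-\lambda/e}\Big)^{|W|}\le\big(4(1-\lambda)\big)^{|W|}\le\varepsilon_0^{|W|}.
\]

Now let $j=0$ and $W_0=W$. No mass enters $W$ during Stage II, and each $x\in W$ ends with mass $K-h_0(x)$. Hence
\begin{equation}\label{step0}
(K-1)|W|\le\eta_0(W)+I(W)+h_0(W).
\end{equation}
The corners of the blocks of $\mathcal A$, one of which is the origin, lie in a connected set of at most $k\ell$ sites. The set $W$ has at most $|W|/\ell$ components, and each can be joined to one of these corners by at most $\ell$ further sites. By (\ref{norm}) and $|W|\ge\theta_0k\ell$, we then get
\[
\eta_0(W)\le\rho(k\ell+2|W|)\le\rho'|W|,\qquad\rho'=\rho(2+16D).
\]
Fix $s>0$ with $\lambda e^s<1$. The probability of (\ref{step0}) is at most
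\[
\Big(e^{-s(K-1-\rho')}\,\EE e^{s(I(0)+h_0(0))}\Big)^{|W|}.
\]
We choose $K_0$ so that the expression in parentheses is at most $\varepsilon_0$ for $K\ge K_0$. This proves (\ref{pw}).

Fix $K\ge K_0$, and with it $r$ and $n_0$. By (\ref{ent}) and (\ref{pw}) we can choose $\ell$ so large that
\begin{equation}\label{West}
\PP(|W_j|\ge\theta_jk\ell)\le2^{-\theta_jk\ell}e^k\le\varepsilon_1^k,\qquad 0\le j\le n_0.
\end{equation}

\subsubsection{Sites with many topplings}

Fix $z_*$ with $p(z_*)>0$, and let $H\ge K$. Call $x$ \emph{typical} in step $j$ if the following holds:
\begin{itemize}
\item $h^j(x)\le H$ and $N^j(x)\le H$;
\item for every $n$, the first $n$ entries of its stack that are unread at the beginning of the step contain at least $n/H-1$ copies of $z_*$.
\end{itemize}
For a fixed $j$ these events are independent for different $x$. By the law of large numbers, a site is atypical with probability at most $\epsilon(H)$, where $\epsilon(H)\to0$ as $H\to\infty$. Let $Y_j$ be the number of atypical sites in $Z^+$. For every $b>0$,
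\[
\PP(Y_j\ge\theta_jk)\le\exp\big(Dk\ell^d\epsilon(H)e^b-b\theta_jk\big).
\]
Choosing first $b$ and then $H$ large, we get
\begin{equation}\label{Yest}
\PP(Y_j\ge\theta_jk)\le\varepsilon_1^k,\qquad0\le j\le n_0.
\end{equation}

A typical site $y$ receives at most $\tau_j(y)+H$ particles in step $j$. For $j\ge1$ this follows from (\ref{holes}). For $j=0$ it holds because the mass of $y$ is nonnegative at the beginning and at most $K$ at the end. Hence, if $y$ and $y+z_*$ are typical, then
\[
\tau_j(y+z_*)\ge\frac{\tau_j(y)}{H}-1-H.
\]
Consequently there is $H'=H'(H,\ell)$ with the following property. If $x\in Z$, $\tau_j(x)>H'$, and the sites $x,x+z_*,\dots,x+(\ell-1)z_*$ are typical, then each of them topples more than $H$ times. They are then all active, and so they belong to $W_j$.

Thus, if a block of $\mathcal A$ contains a site with $\tau_j>H'$, then within distance $R\ell$ of this block there is either an atypical site or a set of $\ell$ sites of $W_j$. Every site is within distance $R\ell$ of at most $D$ blocks. So the number of such blocks is at most $D(Y_j+|W_j|/\ell)$. Since $2D\sum_{j=0}^{n_0}\theta_j=1/4$, the bounds (\ref{West}) and (\ref{Yest}) give
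\begin{equation}\label{barest}
\PP\Big(\text{at least $k/4$ blocks of $\mathcal A$ contain a site with }w^{\rm II}+v_T>(n_0+1)H'\Big)\le\varepsilon^k.
\end{equation}
This estimate is uniform in $Q$ and $\kappa$.

\subsubsection{Passing to the solution}

Set $\Lambda=K+2(n_0+1)H'$. Fix $\kappa>0$, and let $S\ge1/\kappa$ be so large that $Z^+\subset B_{S/4}$. At least $(S/2)^d$ cubes of side $S$ contain $B_{S/4}$, and the law of $w^{\rm I}$ is covariant under translations of the cube. By averaging (\ref{stI}) over these cubes, we find one of them, $Q=Q_S$, for which
\begin{equation}\label{Iest}
\PP(w^{\rm I}\not\equiv0\text{ on }Z)\le2^dC_0\kappa|Z|.
\end{equation}

On $\Omega_K$, Lemma \ref{dom} applies with some $U\supset Z$ for all sufficiently large $S$. Indeed, under (R2) we use case (2), since $\partial Q_S\subset B_{2S}$. Otherwise, let $U$ be the union of $Z$ and the components of $\{M(T)>K\}$ that meet $Z\cup\partial Z$. This set is finite, and case (1) applies. In both cases
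\[
M_x(T)+J_x(T)\le K+2w_T(x),\qquad x\in Z.
\]
By (\ref{barest}), (\ref{Iest}) and Fatou's lemma, the left-hand side of (\ref{goal}) is at most $\varepsilon^k+2^dC_0\kappa|Z|$. Letting $\kappa\to0$ completes the proof. \hfill$\square$

\subsection{Proof of the uniqueness}

\begin{theorem}\label{uniq}
Let $(\eta_t)$ be a regular solution of the stochastic equation with $\eta_0\in\Gamma_*$. Let $\eta^n$ be the approximating processes with the same initial configuration and the same noise. Then, for all $x$ and $T$,
\[
\PP\big(\eta_t(x)\ne\eta^n_t(x)\text{ for some }t\le T\big)\to0,\qquad n\to\infty.
\]
In particular, the restricted martingale problem has at most one solution.
\end{theorem}

\begin{proof}
By (\ref{shift}) we may take $x=0$. The process $\eta^n$ satisfies (R2). So by Lemma \ref{chain} the probability in question is at most $1-\PP(\Omega_K)+Ce^{-cn}$. Let first $n\to\infty$ and then $K\to\infty$. The last claim follows from Lemma \ref{repr}, because the law of $\eta^n$ depends only on $\eta_0$.
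\end{proof}

\section{The Existence: Approximating Models}

\subsection{The convergence}

Let $\|\eta_0\|_*\le\rho$, and run all the $\eta^n$ with the same noise. They satisfy (R2), so Lemmas \ref{key} and \ref{chain} apply to them with $K=K_0$ and $\PP(\Omega_K)=1$. Using also (\ref{shift}), for each $x$ and $T$ we get
\begin{equation}\label{cauchy}
\PP\big(\eta^n_t(x)\ne\eta^{n+1}_t(x)\text{ for some }t\le T\big)\le Ce^{-cn},
\end{equation}
with constants depending only on $x,T,\rho,p,a,G$. By the Borel--Cantelli lemma, almost surely $(\eta^n_t(x))_{t\le T}$ does not depend on $n$ for large $n$. The limit $\eta_t$ is adapted and has paths in $\mathfrak D$. It solves the stochastic equation, since the rule for each coordinate involves only finitely many coordinates.

The event $\mathcal B_k$ depends on finitely many sites. Hence the bound $\PP(\mathcal B_k)\le2^{-k}$ passes to the limit. So almost surely there is $k_0$ such that
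\begin{equation}\label{quarter}
\text{in each rooted set of at least $k_0$ blocks, less than a quarter of the blocks are bad.}
\end{equation}
In particular, all clusters of bad blocks are finite. This gives (R1) with level $\Lambda$, so the limit is a regular solution.

\subsection{Proof of Theorem \ref{main}}

Claim (a) follows from the preceding subsection and Theorem \ref{uniq}.

To prove (b), let $A\ni0$ be finite and connected. The blocks that meet $A$ form a rooted set. Enlarge it, if necessary, to a rooted set of $k$ blocks with $k_0\le k\le|A|+k_0$. Then add all clusters of bad blocks that touch it. By (\ref{quarter}), the resulting set has at most $2k$ blocks. All the blocks touching it from outside are good.

Let $\hat A$ be the union of its blocks. This is a connected set containing $A$, with $|\hat A|\le2\ell^d(|A|+k_0)$. For $t\le T$,
\[
\eta_t(A)\le\eta_0(\hat A)+I(\hat A)+\sum_{y\in\partial\hat A}J_y(T)\le\big(\rho+\|I\|_*+D\Lambda\big)|\hat A|.
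\]
The $I(x)$ are i.i.d.\ Poisson variables, so $\|I\|_*<\infty$ almost surely. Hence $\sup_{t\le T}\|\eta_t\|_*<\infty$.

The map $\eta\mapsto P_\eta$ is measurable, as a limit of measurable maps. Let $\sigma$ be a finite stopping time. The noise shifted by $\sigma$ is Poisson and independent of the past. Conditionally on this past, $(\eta_{\sigma+t})_{t\ge0}$ solves the stochastic equation, starts from $\eta_\sigma\in\Gamma_*$, and satisfies (R1). By (a) its conditional law is $P_{\eta_\sigma}$. This is the strong Markov property.

In the setting of (c), the $n$-th approximating processes of the two models coincide on $B_n$. It remains to sum (\ref{cauchy}), for both models, over $x\in Z$ and over all indices not less than $n$.

For (d), apply Lemma \ref{chain} with $\eta'=\eta$, and let $n\to\infty$ and then $K\to\infty$. By (\ref{shift}) we see that, almost surely, every chain stays in a bounded set. Only finitely many jumps occur in such a set during $[0,T]$, so the chain is finite. \hfill$\square$

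\subsection{Proof of Corollary \ref{cor}}

(i) At each site, match the departures with the initial particles and the arrivals on a first-in, first-out basis. Following this matching forwards from time $0$, or backwards from time $t$, produces a chain, which is finite by Theorem \ref{main}(d). We thus obtain a translation covariant bijection between the particles present at the times $0$ and $t$. Let $\mathsf m(x,y)$ be the number of particles that it takes from $x$ to $y$. Then
\[
\EE\eta_0(0)=\sum_y\EE\,\mathsf m(0,y)=\sum_y\EE\,\mathsf m(-y,0)=\EE\eta_t(0).
\]

(ii) The marginals of $\nu_\varphi$ have an exponential moment, so $\nu_\varphi(\Gamma_*)=1$. Add to the $n$-th approximating model the creation of particles at each $x\in B_n$ at rate $\varphi\sum_{y\notin B_n}p(x-y)$. On $B_n$ this is an open Jackson network whose traffic equations are solved by the constant $\varphi$. By Jackson's theorem \cite{Jackson}, the restriction of $\nu_\varphi$ to $B_n$ is invariant for it. This model satisfies Assumption \ref{ass} with $a=\varphi$, and it coincides with (\ref{I1}) on $B_{n-R}$. Now apply Theorem \ref{main}(c) and let $n\to\infty$.

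(iii) For nondecreasing $g$, finite systems driven by the same noise preserve the order of their initial configurations. So the system started from $(\eta_0\wedge M)\mathbf 1_{B_n}$ increases in both $M$ and $n$, and its supremum over both is the process in question. For a fixed $M$, by Theorem \ref{main}(c) its limit in $n$ has the law of our process started from $\eta_0\wedge M\in\Gamma_*$. By (i), the latter has density $\EE(\eta_0(0)\wedge M)$. The claim follows by monotone convergence as $M\to\infty$. \hfill$\square$

\section*{Appendix}

Both examples concern (\ref{I1}) with $d=1$.

\subsection*{Non-existence outside $\Gamma_*$}

\emph{For every $\eta\notin\Gamma_*$ there are a nondecreasing $g$ and a nearest-neighbour $p$ such that the martingale problem starting from $\eta$ has no solution.}

By symmetry we may assume that there are $n_k$, $k\in\N$, with $\eta([-n_k,0])\ge3k(n_k+1)$. Set $m_k=(n_k+1)\eta([-n_k,0])$. Take $p=\delta_1$ and a nondecreasing $g$ with $g(k)\ge km_k$.

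Suppose that a solution exists, and let $\sigma_k$ be the time of the $k$-th jump out of $0$. Mark the particles initially in $[-n_k,0]$, and let marked particles leave each site before unmarked ones. Before $\sigma_k$, some site of this interval carries at least $k$ marked particles. So marked particles jump out of sites of the interval at total rate at least $g(k)$. They can make at most $m_k$ such jumps, whence $\EE\sigma_k\le m_k/g(k)\le1/k$. Since $0<\sigma_1\le\sigma_k$ for all $k$, this is impossible.

\subsection*{Non-uniqueness without regularity}

\emph{There is a $g$ for which the martingale problem with $p=\delta_1$, starting from the empty configuration, has a solution that does not stay empty.}

Put $c_j=4^{j^2}$. Let $g(2^j)=0$ for $j\ge0$, and $g(k)=c_j$ for $2^j<k<2^{j+1}$. Start a finite system with $2^{n+1}-1$ particles at $-n$.

Suppose that the site $-j$ holds $2^{j+1}-1$ particles, that the sites to its left emit nothing, and that those to its right are empty. Then $-j$ emits $2^j-1$ particles at rate $c_j$ and stops. Call this stage $j$. It \emph{succeeds} if the site $-j+1$ emits nothing in the meantime, in which case stage $j-1$ begins. Stage $j$ fails with probability at most $2^jc_{j-1}/c_j=4\cdot8^{-j}$, and its mean duration is at most $2^j/c_j$. This has two consequences, both uniform in $n$.
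\begin{itemize}
\item With probability at least $3/7$ all the stages $n,\dots,1$ succeed, and the mean total duration of the stages performed is less than $0.52$. So with probability at least $1/4$ the origin is occupied at time $3$.
\item For $i<n$, with probability at least $1-8^{-i}$ fewer than $2^{i+1}$ particles ever enter $[-i,\infty)$.
\end{itemize}
By the second fact, the rates of all the jumps that affect a given finite set stay bounded with probability close to one, uniformly in $n$. Hence the laws of these systems are tight on $\mathfrak D$, and each limit point solves the martingale problem starting from the empty configuration. By the first fact, such a limit point differs from the trivial solution.

\end{document}
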